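\documentclass[a4paper,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\secref}[1]{\S\ref{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}

\title[Balanced metrics and Gieseker stability]{Balanced metrics and Gieseker stability of twisted Higgs bundles: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
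\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\section{Introduction}

Let $X$ be a connected projective manifold of dimension $n$ and $M$ a holomorphic vector bundle on $X$ with a hermitian metric $h_M$. A \emph{twisted Higgs bundle} $(E,\phi)$ is a holomorphic vector bundle $E$, whose rank we call $r$, together with a holomorphic map
\[ \phi\colon M\otimes E\to E. \]
The canonical metrics on such an object are the solutions $h$ of the Hitchin equation
\begin{equation}\label{eq:hitchin}
i\Lambda F_h+c[\phi,\phi^*]=\lambda\Id,
\end{equation}
in which $c>0$ and $\lambda$ are constants and the adjoint is formed in each fibre using $h$ and $h_M$ (see \cite{ACGP}). Garcia-Fernandez and Ross \cite{GFR} introduced a finite dimensional counterpart of this equation, and proved that for globally generated $M$ its solvability is equivalent to Gieseker-polystability. We give a short proof of their theorem that uses no Geometric Invariant Theory and no boundedness theorem for sheaves. The case $\phi=0$, which is due to Wang \cite{W1}, is not assumed and is proved along with the rest.

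To state the theorem, fix an ample line bundle $L$ with a metric $h_L$ such that $\omega=\frac{i}{2\pi}F_{h_L}$ is K\"ahler. Put $d\mu=\omega^n/n!$ and give $H^0(M)$ its $L^2$-metric. We only consider $k\geq 0$ for which $E(k)=E\otimes L^k$ is globally generated, and write
\[ V=H^0(E(k)),\qquad N=\dim V,\qquad \chi=\frac{N}{r\Vol(X)}. \]
The Higgs field induces a linear map $\phi_*\colon H^0(M)\otimes V\to V$. A metric (that is, a hermitian inner product) on $V$ induces a quotient metric $h_{FS}$ on $E(k)$, which is the pullback of the Fubini--Study metric from the Grassmannian. Given a number $\delta=\delta_k>0$, it also determines an endomorphism
\[ P=\chi^{-1}\left(\Id+\frac{\delta\,[\phi_*,(\phi_*)^*]}{1+\|\phi_*\|^2}\right) \]
of $V$. Here and below $\|\cdot\|$ is the Frobenius norm, and the bracket is written out in \eqref{eq:C}.

\begin{definition}[\cite{GFR}]\label{def:balanced}
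A metric $(\cdot,\cdot)$ on $V$ is \emph{balanced} if
\[ \int_X (v,w)_{h_{FS}}\,d\mu=(Pv,w)\quad\text{for all }v,w\in V. \]
The metric $h_{FS}\otimes h_L^{-k}$ on $E$ is then called a \emph{balanced metric at level $k$}.
\end{definition}

For a non-zero coherent subsheaf $F\subset E$, let $p_F$ be its Hilbert polynomial divided by its rank. Polynomials are compared by their values at large $k$.

\begin{definition}
A subsheaf $F\subset E$ is \emph{invariant} if $\phi(M\otimes F)\subset F$. The pair $(E,\phi)$ is \emph{Gieseker-stable} if $p_F<p_E$ for all invariant $0\neq F\subsetneq E$. It is \emph{Gieseker-polystable} if it is a direct sum of Gieseker-stable pairs $(E_i,\phi|_{E_i})$ with $p_{E_i}=p_E$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{GFR}}]\label{thm:main}
Let $M$ be globally generated. Then $(E,\phi)$ has a balanced metric at every sufficiently large level $k$ if and only if it is Gieseker-polystable.
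\end{theorem}

In \cite{GFR} the $\delta_k$ are rational and of order $k^{n-1}$. Our proof allows any positive $\delta_k$, and for polystability it only needs balanced metrics at infinitely many levels.

The same paper has a second theorem, on limits of balanced metrics. Our method gives the following form of it in a few lines. Let $\hat h_M$ be the quotient metric on $M$ induced by the $L^2$-metric on $H^0(M)$.

\begin{theorem}\label{thm:limit}
Let $M$ be globally generated, and let $h_k$ be balanced metrics at level $k$ that converge in $C^\infty$ to a hermitian metric $h$. Then $h$ is conformal to a Hermite--Einstein metric $h'$. If $h_M$ is conformal to $\hat h_M$, as it always is when $M$ is a line bundle, then $[\phi,\phi^*]=0$ and $h'$ solves \eqref{eq:hitchin} for every $c$.
\end{theorem}

The statement in \cite[Theorem 1.4]{GFR} assumes that the sequence is ``weakly geometric'', which we do not need. On the other hand it puts no condition on $h_M$. Some condition is necessary: in \secref{sec:example} we give a weakly geometric sequence whose limit is not conformal to a solution of \eqref{eq:hitchin} for any $c>0$.

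\subsection{Proofs and techniques: }
The proof of Theorem \ref{thm:main} rests on three observations.

First, the balanced equation decouples. It has the form $Q=\Id+\tau C$, where $Q$ is a normalized average of projections, $C=[\phi_*,(\phi_*)^*]$ and $\tau>0$. Pairing it with $C$ shows that $C=0$ and $Q=\Id$. So the value of $\tau$ is irrelevant, and solutions on direct summands can be added. Necessity of polystability then comes from taking traces against one more projection.

Second, since we may take $\tau=1$, we can minimize a functional containing $\|\phi_*\|^2$ in place of $\log(1+\|\phi_*\|^2)$. Along a ray of metrics whose flag is not invariant this term grows exponentially, while the other term is bounded below by a linear function. So nothing needs to be known about non-invariant subsheaves.

Third, for invariant subsheaves we need the stability inequality to hold for spaces of sections, from a level $k$ that is independent of the subsheaf. The usual proof of this combines Grothendieck's boundedness lemma with the Le Potier--Simpson estimate \cite[Theorem 4.4.1]{HL}. We use instead that in any sequence of subsheaves of $E$, one member has at least as many sections, in every degree, as infinitely many of the others. This is a form of Maclagan's theorem on monomial ideals \cite{Mac}, and we include its proof, which is a pigeonhole argument. The level obtained is not effective and depends on $(E,\phi)$, which is all that Theorem \ref{thm:main} asks for.

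Apart from linear algebra, the proof of Theorem \ref{thm:main} uses only Serre's theorems on ample line bundles (vanishing, global generation and finite generation) and the local integrability of $\log|f|$ for a non-zero holomorphic function $f$.

\subsection{Comparison with Other Work: }
The proof in \cite{GFR} embeds the data in a projective parameter space, and extends Gieseker's theorem \cite{Gie} to it by means of the Hilbert--Mumford criterion, boundedness and the Le Potier--Simpson estimate. It then passes to metrics through the Kempf--Ness theorem \cite{KN} and a norm constructed by Phong and Sturm \cite{PS}. None of these results is used here. For $\phi=0$ the proofs in \cite{W1,PS} also go through the Gieseker point, and Hashimoto and Keller \cite{HK} have a variational proof based on Quot-scheme limits of Fubini--Study metrics. Direct arguments for the necessity of stability appear in \cite[\S4.1]{GFR} and, for $\phi=0$, in \cite[Theorem 5.17]{And}. The balanced condition for Higgs bundles in \cite{GFKR} is a different one, and we make no claim about it.

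Several of our ingredients are borrowed. The first term of our functional is that of \cite{W1,PS}, and the second is the Kempf--Ness function of a tuple of matrices, as in King \cite{King}. Finding a minimum by ruling out rays is a standard use of convexity; compare Donaldson \cite{Don} for measures on projective space and Auderset, Mazza and Ruh \cite{AMR} for measures on Grassmannians. The description of balanced metrics by projections can be found in \cite{AMR,Sey}, and \eqref{eq:abel} is the familiar weight computation of \cite[\S4.4]{HL}. Lemma \ref{lem:maclagan} is Maclagan's theorem. Aschenbrenner and Pong \cite{AP} give another short proof of it and consequences for Hilbert functions, and it has been used to construct multigraded Hilbert schemes and invariant Quot schemes \cite{HS,Jan}. The decoupling is reminiscent of the fact that a polystable Higgs bundle on a Calabi--Yau manifold is polystable as a vector bundle \cite{Bis,BBGL}.

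To our knowledge, what is new is the decoupling of the balanced equation, the change of functional that it permits, and the use of Maclagan's theorem in place of the Le Potier--Simpson estimate.

\subsection{Organization: }
The balanced equation is decoupled in \secref{sec:balanced}, and the uniform stability inequality is proved in \secref{sec:sections}. Theorem \ref{thm:main} is proved in \secref{sec:proof}. Limits are treated in \secref{sec:limits}, which is not needed for Theorem \ref{thm:main}.

\section{Balanced metrics}\label{sec:balanced}

\subsection{The equation in terms of projections}
From now on $M$ is globally generated. Choose an orthonormal basis $(\sigma_a)$ of $H^0(M)$. Each $\phi_a=\phi(\sigma_a\otimes\cdot)$ is a holomorphic endomorphism of $E$. Because the $\sigma_a$ generate $M$, a subsheaf is invariant exactly when every $\phi_a$ preserves it.

Let $A_a$ be the endomorphism of $V$ induced by $\phi_a$, so that $\phi_*(\sigma_a\otimes v)=A_av$. In the product $(\phi_*)^*\phi_*$ the convention of \cite{GFR} is to regard $\phi_*$ as a map $V\to V\otimes H^0(M)^*$. Thus, for a given metric on $V$,
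\begin{equation}\label{eq:C}
C:=[\phi_*,(\phi_*)^*]=\sum_a(A_aA_a^*-A_a^*A_a),\qquad \|\phi_*\|^2=\sum_a\|A_a\|^2 .
\end{equation}

Let $\ev_x\colon V\to E(k)_x$ be evaluation at $x$, and $\pi_x$ the orthogonal projection onto $(\ker\ev_x)^\perp$. By the definition of a quotient metric, $(v(x),w(x))_{h_{FS}}=(\pi_xv,w)$. Put
\[ Q:=\chi\int_X\pi_x\,d\mu . \]
Both $Q$ and $C$ are self-adjoint, with $\tr Q=N$ and $\tr C=0$. The metric is balanced precisely when
\begin{equation}\label{eq:balanced}
Q=\Id+\tau C
\end{equation}
holds with $\tau=\delta/(1+\|\phi_*\|^2)$.

\subsection{Decoupling}
Suppose that $\pi$ is an orthogonal projection of $V$ and that an endomorphism $A$ preserves $\ker\pi$. Then $\pi A=\pi A\pi$, and so
\begin{equation}\label{eq:trace}
\tr(\pi[A,A^*])=\|\pi A\pi\|^2-\|A\pi\|^2=-\|(\Id-\pi)A\pi\|^2=-\|[A,\pi]\|^2 .
\end{equation}

\begin{proposition}\label{prop:decouple}
For a metric on $V$ the following are equivalent:
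\begin{enumerate}
\item it is balanced;
\item equation \eqref{eq:balanced} holds for some $\tau>0$;
\item $Q=\Id$ and $C=0$.
\end{enumerate}
When they hold, every $A_a$ commutes with every $\pi_x$.
\end{proposition}

\begin{proof}
Clearly (3) implies (1) and (1) implies (2). Assume (2). Since $(A_av)(x)=\phi_a(v(x))$, each $A_a$ preserves $\ker\ev_x=\ker\pi_x$. By \eqref{eq:trace} and $\tr C=0$,
\[ \tau\|C\|^2=\tr(QC)=-\chi\sum_a\int_X\|[A_a,\pi_x]\|^2\,d\mu . \]
So both sides vanish. This gives (3), and also the last assertion because $\pi_x$ is continuous in $x$.
\end{proof}

\section{Stability and Spaces of Sections}\label{sec:sections}

\subsection{A result of Maclagan}
Let $\NN=\{0,1,2,\dots\}$ and $T=\NN^d\times\{1,\dots,q\}$. Write $(\alpha,l)\le(\beta,l')$ if $l=l'$ and $\alpha\le\beta$ in each coordinate. A subset $D$ is a \emph{lower set} if $y\le z$ and $z\in D$ imply $y\in D$.

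\begin{lemma}\label{lem:maclagan}
For any sequence $D_1,D_2,\dots$ of lower sets in $T$ there is an $i$ such that $D_i\subset D_j$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Order $\overline T=(\NN\cup\{\infty\})^d\times\{1,\dots,q\}$ in the same way. Every sequence in $\overline T$ has a non-decreasing subsequence, as one sees by extracting in one coordinate at a time. In particular, a set of pairwise incomparable elements is finite.

Let $\overline D_i$ be the set of $z\in\overline T$ such that every $y\in T$ with $y\le z$ lies in $D_i$. It is a lower set and $\overline D_i\cap T=D_i$. It contains the supremum of each of its non-empty chains, since an element of $T$ below the supremum is below some member of the chain. Hence each element of $\overline D_i$ lies below a maximal one. The maximal elements are pairwise incomparable, so there are finitely many.

Suppose that the lemma fails, and let $S_0$ be the set of all indices. Given an infinite set of indices $S_{\nu-1}$, pick $i\in S_{\nu-1}$. For all but finitely many $j$ we have $\overline D_i\not\subset\overline D_j$, so $\overline D_j$ omits a maximal element of $\overline D_i$. By the pigeonhole principle there are $z_\nu\in\overline D_i$ and an infinite set $S_\nu\subset S_{\nu-1}$ such that
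\[ z_\nu\notin\overline D_j\quad\text{for all }j\in S_\nu . \]
This defines a sequence $(z_\nu)$. If $\nu<\nu'$ then $z_{\nu'}\in\overline D_j$ for some $j\in S_\nu$, and therefore $z_\nu\not\le z_{\nu'}$. So $(z_\nu)$ has no non-decreasing subsequence, a contradiction.
\end{proof}

We transfer this to sheaves using Macaulay's basis of standard monomials.

\begin{lemma}\label{lem:dominate}
For any sequence $F_1,F_2,\dots$ of coherent subsheaves of $E$ there is an $i$ such that, for infinitely many $j$,
\[ h^0(F_i(k))\ge h^0(F_j(k))\quad\text{for all }k\ge0 . \]
\end{lemma}

\begin{proof}
As $L$ is ample, the $\CC$-algebra $\bigoplus_{k\ge0}H^0(L^k)$ has finitely many homogeneous generators $f_1,\dots,f_d$, and the module $\Gamma=\bigoplus_{k\ge0}H^0(E(k))$ over it has finitely many homogeneous generators $g_1,\dots,g_q$. The elements $g_y=f^\alpha g_l$, for $y=(\alpha,l)\in T$, span $\Gamma$ over $\CC$. Let $\prec$ be the lexicographic order on $T$. It is a well-ordering and is preserved by translations by $\NN^d$.

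For $F\subset E$ consider the submodule $\Gamma_F=\bigoplus_{k\ge0}H^0(F(k))$ and the set
\[ D(F)=\bigl\{y\in T: g_y\notin\Gamma_F+\operatorname{span}_\CC\{g_{y'}:y'\prec y\}\bigr\}. \]
Multiplying a relation by $f^\beta$ shows that $(\alpha,l)\notin D(F)$ implies $(\alpha+\beta,l)\notin D(F)$, so $D(F)$ is a lower set. The $g_y$ with $y\in D(F)$ span $\Gamma/\Gamma_F$, by induction along $\prec$. They are linearly independent there, since the largest index in a non-trivial relation could not lie in $D(F)$. As they are homogeneous,
\[ h^0(E(k))-h^0(F(k))=\#\{y\in D(F):\deg g_y=k\}. \]
Now apply Lemma \ref{lem:maclagan} to the sets $D(F_i)$.
\end{proof}

\subsection{A uniform stability inequality}
Call a subspace $U\subset V$ \emph{invariant} if every $A_a$ preserves it. For any subspace put
\[ \rk U=\max_{x\in X}\dim\ev_x(U),\qquad \Theta(U)=\frac Nr\rk U-\dim U . \]
The maximum is attained on a dense Zariski open set. It is the rank of the subsheaf $F$ \emph{generated by} $U$, meaning the image of $U\otimes L^{-k}\to E$. Note that $U\subset H^0(F(k))$, and that $F$ is invariant if $U$ is.

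\begin{proposition}\label{prop:uniform}
Let $(E,\phi)$ be Gieseker-stable. Then for all sufficiently large $k$, every invariant subspace $0\ne U\subsetneq V$ has $\Theta(U)>0$.
\end{proposition}

\begin{proof}
Otherwise there are levels $k_j\to\infty$ and invariant subspaces $0\ne U_j\subsetneq H^0(E(k_j))$ with $\Theta(U_j)\le0$. This forces $0<\rk U_j<r$, and after passing to a subsequence we may assume that $\rk U_j=\rho$ is constant. Let $F_j$ be the invariant subsheaf generated by $U_j$, and take $i$ as in Lemma \ref{lem:dominate}. For infinitely many $j$,
\[ \frac{h^0(F_i(k_j))}{\rho}\ge\frac{h^0(F_j(k_j))}{\rho}\ge\frac{\dim U_j}{\rho}\ge\frac{h^0(E(k_j))}{r}. \]
By Serre vanishing for the two fixed sheaves $F_i$ and $E$, the outer terms are $p_{F_i}(k_j)$ and $p_E(k_j)$ once $j$ is large. This contradicts $p_{F_i}<p_E$.
\end{proof}

\section{Stability and Balanced Metrics}\label{sec:proof}

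\subsection{Necessity of Polystability}

\begin{proposition}\label{prop:necessity}
If $(E,\phi)$ has a balanced metric at infinitely many levels, then it is Gieseker-polystable.
\end{proposition}

\begin{proof}
We shall prove the following property.
\begin{itemize}
\item[$(*)$] Every invariant subsheaf $F\ne0$ has $p_F\le p_E$. If $p_F=p_E$, then $F$ is the image of an idempotent endomorphism of $E$ commuting with all the $\phi_a$.
\end{itemize}
This implies polystability by induction on the rank. Indeed, a pair that satisfies $(*)$ and is not stable splits as a sum $E'\oplus E''$ of non-zero invariant subbundles with $p_{E'}=p_E$, and hence $p_{E''}=p_E$. Each summand inherits $(*)$, because an idempotent whose image lies in a summand restricts to an idempotent of that summand with the same image.

Given $F$, choose a level $k$ with a balanced metric, so large that $F(k)$ is globally generated, $F(k)$ and $E(k)$ have no higher cohomology, and $p_E(k)-p_F(k)$ has its eventual sign. By Proposition \ref{prop:decouple}, $Q=\Id$ and $C=0$. Let $\Pi$ be the orthogonal projection onto the invariant subspace $U=H^0(F(k))$. The self-adjoint operator $\Pi\pi_x\Pi$ has its eigenvalues in $[0,1]$, and its rank is at most $\dim\ev_x(U)\le\rk F$. Therefore
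\begin{equation}\label{eq:semistable}
\dim U=\tr(\Pi Q)=\chi\int_X\tr(\Pi\pi_x\Pi)\,d\mu\le\frac Nr\rk F ,
\end{equation}
which gives $p_F\le p_E$.

Suppose that $p_F=p_E$. Then \eqref{eq:semistable} is an equality, so by continuity $\tr(\Pi\pi_x\Pi)=\rk F$ for every $x$, and all eigenvalues of $\Pi\pi_x\Pi$ are $0$ or $1$. A unit eigenvector $u\in U$ has eigenvalue $|\pi_xu|^2$, so $\pi_xu$ is $0$ or $u$. Such vectors span $U$. Hence $\pi_x$ preserves $U$ and, being self-adjoint, commutes with $\Pi$.

It follows that the constant endomorphism $\Pi$ of $V\otimes\cO_X$ preserves the subbundle $\ker\ev$. It thus descends to a holomorphic idempotent of $E(k)$, whose image is $F(k)$ since $U$ generates $F$. Finally, \eqref{eq:trace} with $\pi=\Id-\Pi$ gives
\[ 0=\tr\bigl((\Id-\Pi)C\bigr)=-\sum_a\|[A_a,\Pi]\|^2 , \]
so this idempotent commutes with the $\phi_a$.
\end{proof}

\subsection{Existence of a Balanced Metric}

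\begin{proposition}\label{prop:existence}
Fix $k$, and suppose that $\Theta(U)>0$ for every invariant subspace $0\ne U\subsetneq V$. Then $V$ has a balanced metric.
\end{proposition}

\begin{proof}
Fix any hermitian metric on $E(k)$. For a metric $b$ on $V$ define
\[ \Psi(b)=\chi\int_X\log\det(\ev_x\,\ev_x^*)\,d\mu+\sum_a\tr(A_aA_a^*), \]
with adjoints taken using $b$. The metrics with the same determinant as $b$ are the $b_\xi=b(e^{-\xi}\cdot,\cdot)$, where $\xi$ is trace-free and self-adjoint for $b$. In terms of the adjoints for $b$,
\begin{equation}\label{eq:Psi}
\Psi(b_\xi)=\chi\int_X\log\det(\ev_x\,e^{\xi}\,\ev_x^*)\,d\mu+\sum_a\tr(A_ae^\xi A_a^*e^{-\xi}).
\end{equation}
Since $\pi_x=\ev_x^*(\ev_x\ev_x^*)^{-1}\ev_x$, differentiation gives
\[ \frac{d}{dt}\Big|_{t=0}\Psi(b_{t\xi})=\tr\bigl(\xi(Q-C)\bigr). \]
So at a minimum of $\Psi$ among metrics of fixed determinant, $Q-C$ is a scalar. Its trace is $N$, so $Q=\Id+C$, and the metric is balanced by Proposition \ref{prop:decouple}. To obtain a minimum it is enough to fix $b$ and show that the closed set
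\[ K=\{\xi:\Psi(b_\xi)\le\Psi(b)\} \]
is bounded.

Given $\xi$, choose a $b$-orthonormal basis with $\xi s_j=\lambda_js_j$ and $\lambda_1\ge\dots\ge\lambda_N$. For $I=\{i_1<\dots<i_r\}$ put $\lambda_I=\sum_{i\in I}\lambda_i$, and let $s_I$ be the section $s_{i_1}\wedge\dots\wedge s_{i_r}$ of $\det E(k)$. By the Cauchy--Binet formula, \eqref{eq:Psi} becomes
\begin{equation}\label{eq:ray}
\Psi(b_{t\xi})=\chi\int_X\log\Bigl(\sum_Ie^{t\lambda_I}|s_I|^2\Bigr)d\mu+\sum_{a,i,j}e^{t(\lambda_j-\lambda_i)}|b(A_as_j,s_i)|^2 .
\end{equation}
Both terms are convex in $t$, so $K$ is star-shaped about $0$. Suppose that there are $\xi_\nu\in K$ with $\|\xi_\nu\|\to\infty$, and let $\xi\neq0$ be a limit point of $\xi_\nu/\|\xi_\nu\|$. As $K$ is closed and star-shaped, $t\xi\in K$ for all $t\ge0$.

For this $\xi$ let $U_j=\operatorname{span}(s_1,\dots,s_j)$, with $U_0=0$, and let $J=\{j:\rk U_j>\rk U_{j-1}\}$. At a general point $x$ the vectors $s_j(x)$, $j\in J$, form a basis of $E(k)_x$. Hence $|J|=r$, the section $s_J$ is not identically zero, and $\kappa=\chi\int_X\log|s_J|^2d\mu$ is finite. Keeping only the term $I=J$ in \eqref{eq:ray}, we get
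\begin{equation}\label{eq:lower}
\Psi(b)\ge\kappa+t\,\frac Nr\lambda_J+\sum_{a,i,j}e^{t(\lambda_j-\lambda_i)}|b(A_as_j,s_i)|^2\quad\text{for all }t\ge0 .
\end{equation}
An exponential outgrows any linear function, so $b(A_as_j,s_i)=0$ whenever $\lambda_j>\lambda_i$. Thus $U_j$ is invariant whenever $\lambda_j>\lambda_{j+1}$. There is at least one such $j$, because $\xi$ is non-zero and trace-free. Using $\sum_j\lambda_j=0$ and $\Theta(0)=\Theta(V)=0$, summation by parts and the hypothesis give
\begin{equation}\label{eq:abel}
\frac Nr\lambda_J=\sum_{j=1}^N\lambda_j\bigl(\Theta(U_j)-\Theta(U_{j-1})\bigr)=\sum_{j=1}^{N-1}(\lambda_j-\lambda_{j+1})\,\Theta(U_j)>0 .
\end{equation}
This contradicts \eqref{eq:lower} for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One direction is Proposition \ref{prop:necessity}. For the other, let $E=\bigoplus_iE_i$ be a decomposition into Gieseker-stable pairs with $p_{E_i}=p_E$. For all large $k$ the constant $\chi$ is the same for each $E_i$ as for $E$, and each $H^0(E_i(k))$ has a balanced metric by Propositions \ref{prop:uniform} and \ref{prop:existence}. By Proposition \ref{prop:decouple} these metrics satisfy $Q_i=\Id$ and $C_i=0$. For their orthogonal sum the operators $\pi_x$ and $A_a$ are block diagonal, so $Q=\bigoplus_iQ_i=\Id$ and $C=\bigoplus_iC_i=0$. The sum is therefore balanced.
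\end{proof}

\section{Limits of balanced metrics}\label{sec:limits}

\subsection{Proof of Theorem \ref{thm:limit}}
For a metric $h$ on $E$, the Bergman function is $B_k(h)=\sum_js'_j(\cdot,s'_j)_{h\otimes h_L^k}$, where $(s_j')$ is an $L^2$-orthonormal basis of $V$. We use its expansion \cite[Theorems 4.1.1 and 4.1.2]{MM}:
\begin{equation}\label{eq:bergman}
B_k(h)=k^n\Id+k^{n-1}\Bigl(\frac{i}{2\pi}\Lambda F_h+S\Id\Bigr)+O(k^{n-2}).
\end{equation}
Here $S$ is a constant multiple of the scalar curvature of $\omega$, and the error is measured in $C^0$, uniformly for $h$ in a $C^\infty$-compact set of metrics.

Let $(s_j)$ be an orthonormal basis for the balanced metric on $V$ that gives $h_k$. Proposition \ref{prop:decouple} gives $Q=\Id$, so we can argue as in the case $\phi=0$ \cite{W2}. The basis $(\chi^{1/2}s_j)$ is $L^2$-orthonormal, and hence $B_k(h_k)=\chi\Id$. The trace-free part of \eqref{eq:bergman} shows that the trace-free part of $i\Lambda F_{h_k}$ is $O(1/k)$. Thus $i\Lambda F_h=u\Id$ for a real function $u$. Let $\lambda$ be the mean of $u$ and solve $i\Lambda\bar\partial\partial f=\lambda-u$. Then $h'=e^fh$ satisfies $i\Lambda F_{h'}=\lambda\Id$.

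By Proposition \ref{prop:decouple} again, $A_a$ commutes with $\pi_x$, and so does $A_a^*$. The isometry $\ev_x\colon\pi_x(V)\to E(k)_x$ therefore carries their restrictions to $\phi_a(x)$ and its adjoint. So $C=0$ gives
\begin{equation}\label{eq:pointwise}
\sum_a[\phi_a(x),\phi_a(x)^*]=0\quad\text{for all }x\in X,
\end{equation}
with adjoints taken for $h_k$. The same then holds for $h$, and for the conformal metric $h'$.

The sum in \eqref{eq:pointwise} does not depend on the orthonormal basis $(\sigma_a)$. Given $x$, choose this basis so that its first $\rk M$ members give an $\hat h_M$-orthonormal basis of $M_x$ and the others vanish at $x$. The sum is then the fibrewise bracket $[\phi,\phi^*](x)$ for $\hat h_M$. A conformal change of the metric on $M$ only multiplies this bracket by a function, so it vanishes for $h_M$ too. \qed

\subsection{Dependence on the metric of the twist}\label{sec:example}
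The balanced condition involves $h_M$ only through the $L^2$-metric on $H^0(M)$, whereas \eqref{eq:hitchin} involves it pointwise. This is why the last assertion of Theorem \ref{thm:limit} needs a hypothesis on $h_M$.

Take $X=\PP^1$ and $L=\cO(1)$ with its standard metric, so that $\Vol(X)=1$. Let $f$ be a non-zero smooth real function with mean zero and $|f|<1$. Give $M=\cO^{\oplus2}$ the metric $h_M=\operatorname{diag}(1+f,1-f)$, for which the standard basis of $H^0(M)$ is orthonormal. On $E=\cO^{\oplus2}$, with its standard flat metric $h$, define $\phi$ by
\[ \phi_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \phi_2=\begin{pmatrix}0&0\\1&0\end{pmatrix}. \]
Give $V=H^0(L^k)\otimes\CC^2$ the $L^2$-metric multiplied by $\chi=k+1$. The Bergman function of $L^k$ is the constant $k+1$, by $SU(2)$-invariance, so $h_{FS}=h\otimes h_L^k$ and $Q=\Id$. Also $A_2=A_1^*$, so $C=0$. Hence $h_k=h$ is balanced at every level.

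The operator norm of $\phi_*$ is $1$ and $\|\phi_*\|^2=2(k+1)$, so this sequence is weakly geometric in the sense of \cite[Definition 5.1]{GFR}. However, every metric conformal to $h$ has $i\Lambda F$ equal to a function times $\Id$, while
\[ [\phi,\phi^*]=\Bigl(\frac1{1+f}-\frac1{1-f}\Bigr)\begin{pmatrix}1&0\\0&-1\end{pmatrix} \]
is trace-free and not identically zero. So no such metric solves \eqref{eq:hitchin} with $c>0$.

\end{document}
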